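# Three-Loop QCD Corrections to $\gamma+\eta_c(\eta_b)$ Production near Threshold in Electron-Positron Collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NRQCD short-distance coefficient for $e^+e^-\to\gamma+\eta_c(\eta_b)$ has so far been known to two loops. We determine it at three loops in the threshold limit $s\to4m^2$, including every term that does not vanish there. Heavy-quark spin symmetry reduces the coefficient to a product of the vector-current matching coefficient, the quark magnetic moment and a new threshold function, which we calculate in closed form. We also obtain the leading threshold singularity at every higher order in $\alpha_s$. The calculation reproduces the known one-loop limit, the two-loop singularity, and the difference between the three-loop renormalization constants of the pseudoscalar and vector currents. The three-loop coefficient away from threshold is not obtained.

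PACS numbers: 12.38.Bx, 13.66.Bc, 14.40.Pq

---

Heavy quarkonium probes Quantum Chromodynamics (QCD) at several well separated scales. Nonrelativistic QCD (NRQCD) factorization [1] uses this separation to write production rates as universal matrix elements times short-distance coefficients. The two-loop terms of these coefficients are often as large as the one-loop terms, so the third order is needed to judge a prediction.

The reaction $e^+e^-\to\gamma+\eta_Q$, with $Q=c,b$, is a clean case because its final state has only one hadron. The one-loop correction is given in Ref. [2]. Chen, Liang and Qiao [3] calculated the two-loop correction, and it was later revisited numerically [4]. The most complete result is that of Li, Sang and Zhang [5], who expanded the two-loop amplitude around four values of $4m^2/s$, the threshold among them. High-energy logarithms have also been resummed [6].

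At three loops, the matching coefficients of the heavy-quark currents [7–9] and the heavy-quark magnetic moment [10] are known. For the two-photon amplitude we are aware only of the logarithms fixed by the renormalization group [11].

In this work we calculate the three-loop coefficient as the photon becomes soft. This is the region approached by $\eta_b$ production at the B factories. Our starting point is Low's theorem [12], combined with a nonrelativistic Green function as in studies of the orthopositronium photon spectrum [13]. We rely on the theory of magnetic dipole transitions [14, 15]. In particular, Ref. [15] showed that soft and ultrasoft gluons do not correct the leading transition operator. What is new here is the factorization of the dimensionally regularized short-distance coefficient and its evaluation through three loops, Eqs. (24)–(28).

We write the cross section as

$$
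\sigma=\sigma^0|C|^2,\qquad C=1+\sum_{N\ge1}a_s^NC^{(N)},\qquad w=\sqrt{1-\frac{s}{4m^2}-i0}\,. \tag{1}
$$

Here $\sigma^0$ is the Born cross section including the NRQCD matrix element, $m$ is the pole mass, and $a_s=\alpha_s(\mu)/\pi$ runs with $n_l$ massless flavors. The renormalization and factorization scales are both $\mu$. We work in $n=3-2\epsilon$ space dimensions and abbreviate

$$
\begin{gathered}
\bar\alpha=C_F\alpha_s,\qquad t=T_Fn_l,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43t,\qquad a_1=\tfrac{31}{9}C_A-\tfrac{20}{9}t,\\
l_2=\ln2,\qquad L=\ln(\mu^2/m^2),\qquad \Lambda=L-\ln w^2 .
\end{gathered}
$$

As in Ref. [3], the bare $C$ is defined from the amplitude for $\gamma^*\to\gamma\,Q\bar Q$ at zero relative momentum. It is the coefficient of the antisymmetrized product of three Dirac matrices, divided by its Born value. The spin singlet is therefore represented by $\sigma^{[i}\sigma^j\sigma^{k]}$, as is customary for two-photon processes [16].

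We keep all diagrams in which both photons couple to the flavor $Q$, including the light-by-light ones. Diagrams with one photon on a light-quark loop are proportional to $\sum_qe_q$, which vanishes for $u,d,s$. Diagrams with both photons on such a loop have no nearly on-shell heavy pair before the photon is emitted, and are suppressed by $w^2$.

The calculation uses the threshold expansion [17], organized as potential NRQCD [18, 19]. We count $\alpha_s\sim w$ and say that $\alpha_s^Nw^{j-N}$, times any logarithms, is of *order* $j$. All terms of $C^{(3)}$ that survive at threshold have $j\le3$. In the rest frame of the virtual photon,

$$
C_{\rm bare}=-c_v^{\rm bare}\,E\,\langle f|M\,G|0\rangle,\qquad G=(h_t-E)^{-1},\qquad E=-mw^2 . \tag{2}
$$

The current, with matching coefficient $c_v$, creates a spin-triplet pair in the state $|0\rangle$ of zero separation. The pair propagates with the Hamiltonian $h_t$ and emits the photon through $M$, which equals 1 at lowest order. The state $\langle f|$ is the perturbative zero-energy scattering state of the spin-singlet Hamiltonian $h_s$. It satisfies $\langle f|h_s=0$. It also satisfies $\langle f|0\rangle=1$, because all loops in this overlap are scaleless.

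Kinematic factors, derivative currents and local photon emission add only terms $w^2$ and $\alpha_sw^2$ through order 3. These belong to the tree and one-loop coefficients, which are known exactly, so we drop them. Soft loops do not renormalize the current [19].

The leading photon coupling is $-(1+\kappa)\,e\,\boldsymbol\Sigma\cdot\mathbf B/2m$. Here $e$ is the quark charge, $\kappa=C_Fa_s/2+\dots$ is its anomalous magnetic moment, and $\boldsymbol\Sigma=\boldsymbol\sigma_1-\boldsymbol\sigma_2$. Since $\boldsymbol\Sigma$ is a generator of heavy-quark spin symmetry, it commutes with every spin-independent interaction. Taking the matrix element of $(h_t-E)G=1$ gives

$$
-E\langle f|G|0\rangle=1-X,\qquad X=\langle f|\Delta\,G|0\rangle,\qquad \Delta=h_t-h_s . \tag{3}
$$

The static potential, the spin-independent relativistic corrections and the chromoelectric dipole coupling to ultrasoft gluons all cancel in $\Delta$. Only the spin-spin potential remains between $S$ waves. It starts at order 2, so within $X$ the state $\langle f|$ and the Green function require only the one-loop static potential $V$.

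Spin-dependent ultrasoft effects do not enter at this accuracy. A loop with two chromoelectric vertices is of order 3, and replacing one of them by a chromomagnetic vertex costs a factor $w$. Electric dipole emission of the photon would regain this factor. That contribution, however, is proportional to the correlator $\langle E_i^aB_j^a\rangle$ at a single point in space, which vanishes by parity.

Next we need the order-2 part of $M$ with its $O(\alpha_s)$ correction. Let $\omega\simeq E$ be the photon energy, $\mathbf k$ its momentum, and $D=(\mathbf r\cdot\mathbf p+\mathbf p\cdot\mathbf r)/2$. We average over angles and drop constants of size $\omega/m$. In units of $-e\boldsymbol\Sigma\cdot\mathbf B/2m$, the NRQCD Hamiltonian [20] then gives five terms.

1. The Pauli coupling with retardation gives $(1+\kappa)(1-\omega^2r^2/24)$.
2. The couplings $e[\{\mathbf p^2,\boldsymbol\sigma\cdot\mathbf B\}+\kappa\{\boldsymbol\sigma\cdot\mathbf p,\mathbf B\cdot\mathbf p\}]/8m^3$ give $-(3+\kappa)\mathbf p^2/6m^2$.
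3. The coupling $-(1+2\kappa)e\,\boldsymbol\sigma\cdot(\mathbf E\times\mathbf p-\mathbf p\times\mathbf E)/8m^2$ gives $(1+2\kappa)\,i\omega D/12m$.
4. Poincaré invariance [21] fixes the potential linear in the total momentum to be $V_P=-V'(\mathbf r\times\mathbf P)\cdot\boldsymbol\Sigma/8m^2r$. The substitution $\mathbf P\to\mathbf P+e\,\mathbf r\times\mathbf B$ gives $-rV'/6m$.
5. We have $V_P=i[\phi,V]$ with $\phi=-(\mathbf p\times\mathbf P)\cdot\boldsymbol\Sigma/8m^2$. The recoiling final state is thus $\langle f|(1-i\phi)$ with $\mathbf P=-\mathbf k$. Combined with the dipole coupling $-e\,\mathbf r\cdot\mathbf E$, this gives $i\omega D/12m$.

Their sum is the known transition operator [14, 15],

$$
M=(1+\kappa)\Big(1-\frac{\omega^2r^2}{24}+\frac{i\omega D}{6m}\Big)-\frac{(3+\kappa)\mathbf p^2}{6m^2}-\frac{rV'}{6m}. \tag{4}
$$

Soft gluons generate no further magnetic dipole operators at $1/m$ or $1/m^2$, to any order in $\alpha_s$ [15]. A $1/m^3$ operator of order 3 would have the form $\alpha_s\boldsymbol\Sigma\cdot\mathbf B/m^3r^2$, possibly with one $1/r$ replaced by a momentum. Its Fourier transform contains an odd power of $|\mathbf q|$, which one-gluon exchange cannot produce.

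Equation (4) simplifies inside Eq. (2). With $h=\mathbf p^2/m+V$, we may replace $\omega O$ by $[O,h]$ up to a contact term of relative size $w^2$. Together with $\langle f|h=0$, this gives

$$
\frac{\mathbf p^2}{m}\to-V,\qquad i\omega D\to rV'+2V,\qquad \omega^2r^2\to\frac4m(rV'+2V). \tag{5}
$$

The two $\omega$-dependent terms cancel, leaving $M\to1+\kappa+[(3+\kappa)V-rV']/6m$. At one loop $rV'=-V(1-a_s\beta_0/2)$. Through order 3 we therefore have

$$
\begin{gathered}
C_{\rm bare}=c_v^{\rm bare}(1+\kappa)(1-X+Y),\\
Y=\frac23\Big[1-\frac{a_s}{8}(3C_F+\beta_0)\Big]w^2\langle f|VG|0\rangle .
\end{gathered} \tag{6}
$$

The term $Y$ is finite, but $X$ is ultraviolet divergent, so $\Delta$ is needed in $n$ dimensions. On an antisymmetrized product of $j$ Pauli matrices, the continuation of $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ has the eigenvalue

$$
\tau_j=\tfrac12\big[n-(n-2j)^2\big],\qquad \tau_1-\tau_3=4+8\epsilon . \tag{7}
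$$

With $\eta=3(\tau_1-\tau_3)/4n$, the potentials are

$$
\begin{aligned}
\Delta(\mathbf q)&=\frac{8\pi\bar\alpha\eta}{3m^2}\Big\{1+\frac{a_s}{4}\Big[e^{\epsilon L}R_h+\Big(\frac{\mu^2}{\mathbf q^2}\Big)^{\epsilon}R_s-\frac{\beta_0}{\epsilon}\Big]\Big\},\\
V(\mathbf q)&=-\frac{4\pi\bar\alpha}{\mathbf q^2}\Big\{1+\frac{a_s}{4}\Big[\Big(\frac{\mu^2}{\mathbf q^2}\Big)^{\epsilon}R_C-\frac{\beta_0}{\epsilon}\Big]\Big\}.
\end{aligned} \tag{8}
$$

The soft coefficients are known exactly in $\epsilon$ [19]. For $R_s$, see also Eq. (3.10) of Ref. [22]. With $b=e^{\gamma_E\epsilon}\Gamma(\epsilon)\Gamma^2(1-\epsilon)/\Gamma(2-2\epsilon)$, they read

$$
\begin{aligned}
R_C&=\frac bn(1-\epsilon)\big[(11-8\epsilon)C_A-4t\big],\\
R_s&=\frac bn\Big[\frac{1-6\epsilon+4\epsilon^2}{2}C_A-4(1-\epsilon)t\Big].
\end{aligned} \tag{9}
$$

The hard coefficient $R_h$ comes from the chromomagnetic moment, two-gluon exchange and two-gluon annihilation. The last two are evaluated at threshold, where their spin dependence is carried by $\gamma^{[\mu}\gamma^\alpha\gamma^{\nu]}l_\alpha$ on each fermion line. Set $m=1$ and $p=(1,\mathbf 0)$, and use the measure $d^dl/i\pi^{d/2}$ with $d=n+1$. Partial fractions reduce the integrals to two-point functions:

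$$
\begin{aligned}
\int\frac{l_0^2-2\mathbf l^2/n}{(l^2)^2(l^2+2l_0)}\Big\{\frac1{l^2-2l_0},\ \frac1{l^2+2l_0}\Big\}&=\frac{\Gamma(\epsilon)}4\Big\{\frac{-1}{1+2\epsilon},\ 1\Big\},\\
\int\frac{3\mathbf l^2/n}{(l^2-1)^2(l+p)^2(l-p)^2}&=\frac{3\Gamma(\epsilon)}{4n}\,\mathcal A .
\end{aligned} \tag{10}
$$

Here $\mathcal A=e^{-\epsilon\theta}\Gamma^2(1-\epsilon)/\Gamma(2-2\epsilon)-1$ and $\theta=2l_2-i\pi$.

The first line enters the potential with the factor $-2\tau_j\alpha_s^2/m^2$ and the color factors $C_F^2$ and $C_F(C_F-C_A/2)$, respectively. The second line acts only on the spin singlet, with the factor $-8C_FT_F\alpha_s^2/m^2$. At $\epsilon=0$ it gives the known annihilation potential [23]. Adding twice the bare one-loop chromomagnetic moment [19], which supplies the first two terms below, we find

$$
\begin{aligned}
R_h=e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Big\{&4C_F\frac{1+2\epsilon}{1-2\epsilon}+2C_A\frac{1-2\epsilon^2}{\epsilon(1-2\epsilon)}\\
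&+n\Big[\frac{C_A}{2\epsilon}-\frac{2C_F}{1+2\epsilon}\Big]+\frac{3T_F\mathcal A}{\epsilon(1+2\epsilon)}\Big\}.
\end{aligned} \tag{11}
$$

In terms of the annihilation constants $\delta_0=3T_F(2-\theta)$ and $\delta_1=3T_F(\theta^2/2-\pi^2/6)$, the expansions through $O(\epsilon)$ are

$$
\begin{aligned}
R_h&=\frac{7C_A}{2\epsilon}+3C_A-2C_F+\delta_0+\epsilon\Big[\Big(4+\frac{7\pi^2}{24}\Big)C_A+32C_F+\delta_1\Big],\\
R_s&=\Big(\beta_0-\frac72C_A\Big)\Big(\frac1\epsilon-\frac{\pi^2\epsilon}{12}\Big)-\frac{5C_A+20t}{9}-\epsilon\,\frac{28C_A+112t}{27},\\
R_C&=\beta_0\Big(\frac1\epsilon-\frac{\pi^2\epsilon}{12}\Big)+a_1+\epsilon\,\frac{188C_A-112t}{27}.
\end{aligned} \tag{12}
$$

We now expand $X$ in the number of insertions of $V$. Momenta are measured in units of $mw$, and $\int_p=(e^{\gamma_E}/4\pi)^\epsilon\int d^np/(2\pi)^n$. With no insertion, the only integral is $\int_p(\mathbf p^2)^{-v}/(\mathbf p^2+1)$. It equals $-1/(4\pi\cos\pi v)$ at $n=3$, so

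$$
X_0=-\frac23\bar\alpha w\Big\{1+\frac{a_s}4\Big[a_1+\beta_0\Lambda-C_A-2C_F+\delta_0+\frac72C_A(L-\Lambda)\Big]\Big\}. \tag{13}
$$

A single insertion of $V$ can stand on either side of $\Delta$. If $V$ carries the extra factor $(\mu^2/\mathbf q^2)^u$ and $\Delta$ carries $(\mu^2/\mathbf q^2)^v$, the contribution to $X$ is $\frac16\bar\alpha^2\eta\,e^{(2\epsilon+u+v)\Lambda}I(u,v)$, where

$$
I(u,v)=64\pi^2\int_p\int_l\frac1{\mathbf l^2+1}\bigg[\frac{(\mathbf p^2)^{-v}}{(\mathbf p^2+1)\,[(\mathbf p-\mathbf l)^2]^{1+u}}+\frac{[(\mathbf p-\mathbf l)^2]^{-v}}{(\mathbf p^2)^{2+u}}\bigg]. \tag{14}
$$

For $v=0$ the second term is scaleless, and the first is a standard vacuum integral:

$$
I(u,0)=e^{2\gamma_E\epsilon}\,\frac{\Gamma^2(\frac12+\epsilon+u)\,\Gamma(\frac12-\epsilon-u)\,\Gamma(2\epsilon+u)}{\pi\,\Gamma(\frac32-\epsilon)\,\Gamma(1+2\epsilon+2u)}. \tag{15}
$$

We also need $I(0,\epsilon)$ through $O(\epsilon)$. Its second term is a massless bubble followed by a tadpole, and equals $-\frac23(1-4\epsilon)+O(\epsilon^2)$. In the first term of $I(0,v)$, we add and subtract the massless value of the $l$ integral. That term becomes

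$$
\frac{2\pi e^{2\gamma_E\epsilon}}{(1-2\epsilon)\Gamma(1-2\epsilon)\cos\pi\epsilon\,\sin\pi(2\epsilon+v)}+\rho(\epsilon,v).
$$

The remainder $\rho$ is a convergent integral, so it is analytic near $\epsilon=v=0$. At $n=3$ the $l$ integral is $\arctan p/(4\pi p)$. This gives $\rho(0,v)=-8F(v)/\pi$, with

$$
F(v)=\int_0^\infty dx\,\frac{x^{2v-1}\arctan x}{1+x^2}=\frac{\pi\,[\psi(1-v)-\psi(\frac12)]}{4\cos\pi v}. \tag{16}
$$

The last step follows from $\arctan x=\int_0^1dz\,x/(1+z^2x^2)$. Hence $\rho(\epsilon,\epsilon)=\rho(\epsilon,0)+\pi^2\epsilon/3+O(\epsilon^2)$, and $\rho(\epsilon,0)$ is fixed by Eq. (15). Through $O(\epsilon^2)$, the three required integrals are

$$
\begin{aligned}
y_0&\equiv\epsilon(1-2\epsilon)I(0,0)=1-4l_2\epsilon+\big(8l_2^2+\tfrac12\pi^2\big)\epsilon^2,\\
y_C&\equiv\tfrac32\epsilon(1-2\epsilon)I(\epsilon,0)=1-6l_2\epsilon+\big(18l_2^2+\tfrac{13}6\pi^2\big)\epsilon^2,\\
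y_s&\equiv\tfrac32\epsilon(1-2\epsilon)I(0,\epsilon)=1-(1+6l_2)\epsilon+\big(6+12l_2^2+\tfrac53\pi^2\big)\epsilon^2 .
\end{aligned} \tag{17}
$$

Using $\eta/(1-2\epsilon)=1+\frac{14}3\epsilon+\frac{100}9\epsilon^2+\dots$, the single-insertion part of $X$ is

$$
\begin{aligned}
X_1&=\frac{\bar\alpha^2}{6\epsilon}\Big(1+\frac{14}3\epsilon+\frac{100}9\epsilon^2\Big)\Big(e^{2\epsilon\Lambda}y_0+\frac{a_s}4W\Big),\\
W&=e^{2\epsilon\Lambda}y_0\Big(e^{\epsilon L}R_h-\frac{2\beta_0}\epsilon\Big)+\frac23e^{3\epsilon\Lambda}\big(R_sy_s+R_Cy_C\big).
\end{aligned} \tag{18}
$$

Substituting Eqs. (12) and (17) gives $W=W_{-1}/\epsilon+W_0+\epsilon W_1+\dots$, with

$$
\begin{aligned}
W_{-1}={}&-\tfrac{23}{18}C_A+\tfrac89t,\\
W_0={}&\big(\tfrac{130}{27}+\tfrac72L\big)C_A-2C_F-\tfrac{56}{27}t+\delta_0,\\
W_1={}&-3W_{-1}\Lambda(\Lambda-4l_2)+\big[\big(\tfrac{103}9+7L\big)C_A-4C_F-\tfrac{56}9t+2\delta_0\big]\Lambda\\
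&+\tfrac74C_AL^2+(3C_A-2C_F+\delta_0)L+(32+8l_2)C_F+4\beta_0l_2^2+\delta_1-4l_2\delta_0\\
&+\big(\tfrac{728}{81}+\tfrac{787}{216}\pi^2-\tfrac{212}9l_2\big)C_A-\big(\tfrac{760}{81}+\tfrac{52}{27}\pi^2-\tfrac{160}9l_2\big)t .
\end{aligned} \tag{19}
$$

The term $Y$ can be evaluated at $n=3$, with power divergences defined by analytic continuation. At first order, a potential with the extra factor $(\mu^2/\mathbf q^2)^u$ gives $w^2\langle f|VG|0\rangle=-\bar\alpha w\,e^{u\Lambda}/\cos\pi u$. At second order, two such potentials give $-\bar\alpha^2e^{(u+v)\Lambda}J(u,v)$, where

$$
J(u,v)=16\pi^2\int_p\int_l\Big(\frac1{\mathbf p^2}+\frac1{\mathbf p^2+1}\Big)\frac{1}{(\mathbf p^2)^{1+u}\,[(\mathbf p-\mathbf l)^2]^{1+v}\,(\mathbf l^2+1)}. \tag{20}
$$

Performing the $l$ integral first when $v=0$, and going to position space when $u=0$, we obtain

$$
J(u,0)=\frac2\pi F(-u)-\frac1{2(1+u)\cos\pi u},\qquad
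J(0,v)=\frac1{\cos\pi v}\Big[\frac{1-4^{-v}}{2v}-\frac12-v\Big].
$$

The logarithm in the one-loop potential is generated by the first derivatives in $u$ and $v$. Through second order in $V$,

$$
\begin{aligned}
Y=-\frac23\bar\alpha w&\Big\{1+\frac{a_s}4\Big[a_1+\beta_0\Lambda-\frac{3C_F+\beta_0}2\Big]\Big\}\\
-\frac23\bar\alpha^2&\Big\{\Big(l_2-\frac12\Big)\Big[1+\frac{a_s}4\Big(2a_1+2\beta_0\Lambda-\frac{3C_F+\beta_0}2\Big)\Big]+\frac{a_s\beta_0}4\Big(\frac{\pi^2}{12}-\frac12-l_2^2\Big)\Big\}.
\end{aligned} \tag{21}
$$

The remaining three-loop terms contain only tree-level potentials, and they can be summed to all orders in $\lambda=\bar\alpha/2w$. The Coulomb problem has the solutions

$$
\langle f|\mathbf r\rangle=\sum_{j\ge0}\frac{(-m\bar\alpha r)^j}{j!\,(j+1)!},\qquad
\langle\mathbf r|G|0\rangle=\frac{m^2w}{4\pi}\int_0^1\frac{dx}{x^2}\,e^{-mwr/x+2\lambda\,{\rm artanh}\,x}.
$$

The part of $\langle0|G|0\rangle$ with two or more exchanges is finite and equals $-m^2\bar\alpha[\gamma_E+\psi(1-\lambda)]/4\pi$. For $Y$ we use $\int_0^\infty r\,dr\,\langle f|\mathbf r\rangle e^{-zr}=z^{-2}e^{-m\bar\alpha/z}$. The results are

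$$
\begin{gathered}
X_{\ge2}=\frac23\bar\alpha^2\sum_{j\ge1}\zeta(j+1)\lambda^j,\qquad
Y_{\rm Coul}=-\frac23\bar\alpha w\sum_{j\ge0}K_j\lambda^j,\\
K_j=\frac{2^j}{j!}\int_0^1dx\,({\rm artanh}\,x-x)^j .
\end{gathered} \tag{22}
$$

The terms with $K_0=1$ and $K_1=2l_2-1$ agree with those already in Eq. (21). The next coefficient is $K_2=\pi^2/6-4/3$.

For renormalization we subtract poles minimally, following Ref. [8], where $c_v=\tilde Z_vc_v^{\rm bare}$. The coefficient $C=ZC_{\rm bare}$ is finite if $Z-\tilde Z_v$ equals the pole part of $X_1$:

$$
Z-\tilde Z_v=\pi^2C_F^2\Big\{\frac{a_s^2}{6\epsilon}+\frac{a_s^3}{24}\Big[\frac{W_{-1}}{\epsilon^2}+\frac{W_0+\frac{14}3W_{-1}}\epsilon\Big]\Big\}. \tag{23}
$$

No $\ln w$ remains in the poles, as NRQCD factorization requires.

Collecting the finite parts of Eqs. (13), (18), (21) and (22), we arrive at our main result:

$$
\boxed{\,C=c_v\,(1+\kappa)\,\big[1+a_s^2\,\Xi_2+a_s^3\,\Xi_3\big]\,} \tag{24}
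$$

The threshold function has the coefficients

$$
\Xi_2=-\pi^2C_F^2\Big(\frac\Lambda3+\frac49\Big)+\frac{\pi C_F}6\,w\Big[\frac{\beta_0-C_F}2-C_A+\delta_0+\frac72C_A\ln w^2\Big], \tag{25}
$$

$$
\Xi_3=\frac{\pi^3C_F^3}{w}\Big(\frac29-\frac{\pi^2}{12}\Big)-\frac{\pi^2C_F^2}{24}\,\xi, \tag{26}
$$

where

$$
\begin{aligned}
\xi={}&\Big(\frac{23}6C_A-\frac83t\Big)\Lambda^2+\Big[\Big(14l_2-\frac{29}9+7L\Big)C_A-4C_F-\frac89t+2\delta_0\Big]\Lambda\\
&+\frac74C_AL^2+\Big[\Big(\frac{58}3-14l_2\Big)C_A-2C_F+\delta_0\Big]L\\
&+\Big(\frac{77}3+2l_2\Big)C_F+\Big(\frac{1051\pi^2}{216}-\frac5{27}-\frac{10}3l_2\Big)C_A\\
&+\Big(\frac{28}{27}-\frac{64\pi^2}{27}+\frac83l_2\Big)t+\Big(\frac{14}3-4l_2\Big)\delta_0+\delta_1 .
\end{aligned} \tag{27}
$$

Up to logarithms, the terms omitted from Eq. (24) are $O(w^2)$ at one and two loops and $O(w)$ at three loops. At any loop order $N\ge3$, the most singular term is of order 2 and follows from Eq. (22):

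$$
C^{(N)}\ \xrightarrow{\ w\to0\ }\ -\frac{(\pi C_F)^N}{3\,(2w)^{N-2}}\big[2\zeta(N-1)+K_{N-1}\big]. \tag{28}
$$

Spin symmetry thus removes the two highest powers of the usual Coulomb singularity $(\alpha_s/w)^N$. A power singularity first appears at three loops.

Four comparisons with published results test the calculation. First, the one-loop function $c_1(y)$ printed in Ref. [3] is $C^{(1)}/C_F$, with $y=-2w^2$. Its expansion is $-\frac32+O(y)$, and $\ln(-y)$ first occurs at $y^2$. The constant is the sum of $-2$ from $c_v$ and $\frac12$ from $\kappa$. The absence of a $\sqrt y$ term confirms the cancellation between Eqs. (13) and (21). The absence of $y\ln(-y)$ agrees with the cancellation of ultrasoft gluons.

Second, the only two-loop threshold singularity found for $\eta_c$ in Table 1 of Ref. [5] is $5.85\ln(1-4m^2/s)$. Equation (25) gives the coefficient $\pi^2C_F^2/3=5.849$.

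Third, the same table tests our treatment of the zero-energy state. For electric dipole emission into a $P$ wave, the steps leading to Eq. (22) give

$$
\int_0^1dx\,x^3(4-2\lambda x)\,e^{2\lambda({\rm artanh}\,x-x)}=1+\tfrac23\lambda+\tfrac13(4l_2-1)\lambda^2+\dots
$$

The two-loop term is $2.592\,a_s^2/w^2$, and Ref. [5] finds the coefficient $2.59$ for every $\chi_{cJ}$ amplitude.

The fourth test is at three loops. With an anticommuting $\gamma_5$, the pseudoscalar current is represented by the unit spin matrix. Replacing $\tau_3$ by $\tau_0$ changes $\frac{14}3$ to $\frac53$ in Eq. (23). Without the annihilation term, the $a_s^3$ coefficient becomes

$$
\pi^2C_F^2\Big\{\frac1{\epsilon^2}\Big(\frac t{27}-\frac{23C_A}{432}\Big)+\frac1\epsilon\Big[\Big(\frac{145}{1296}+\frac{7L}{48}\Big)C_A-\frac{C_F}{12}-\frac{2t}{81}\Big]\Big\}. \tag{29}
$$

This equals $\tilde Z_p-\tilde Z_v$ from Eqs. (7) and (8) of Ref. [8] in every color structure. Those constants were extracted from three-loop diagrams in full QCD.

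These tests do not reach the constant term of $\xi$, which rests on the derivation above. We have also not compared the nonsingular terms of Eq. (25) with the numerical files of Ref. [5].

For numerical values we take three colors and $\mu=m$. The published inputs [8–10], including the heavy-quark singlet term of $c_v$, are

$$
\begin{aligned}
c_v={}&1-\tfrac83a_s+(-44.551+0.4074n_l)a_s^2\\
&+(-2089.74+0.14i+120.661n_l-0.8228n_l^2)a_s^3,\\
\kappa={}&0.2122\,\hat\alpha+(0.8417-0.0469n_l)\hat\alpha^2+(4.5763-0.5856n_l+0.0145n_l^2)\hat\alpha^3 .
\end{aligned}
$$

Here $\hat\alpha=\alpha_s(1+\frac7{24}a_s^2)$ is the coupling with $n_l+1$ flavors. Writing $\ell=\ln w^2$, Eq. (24) gives $C^{(1)}=-2$ and

$$
\begin{aligned}
C^{(2)}={}&-45.82-0.056n_l+5.849\,\ell+w\,(1.92+3.29i-0.233n_l+7.33\,\ell),\\
C^{(3)}={}&-\frac{44.12}w-(8.407-0.975n_l)\,\ell^2-(0.03-6.89i+0.325n_l)\,\ell\\
&-2105-1.6i+111.5n_l-0.37n_l^2 .
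\end{aligned} \tag{30}
$$

As an illustration, consider $\eta_b$ production at $\sqrt s=10.6$ GeV, with $m=4.8$ GeV, $n_l=4$ and $\alpha_s(m)=0.215$. We neglect the charm mass and the coupling of the photons to charm loops. Then $w=-0.47i$, and the successive orders are

$$
{\rm Re}\,C\approx1-0.14-0.30-0.52 .
$$

These numbers are only indicative, because $|w|$ is not very small. They suggest that the minimally subtracted series at $\mu=m$ converges poorly even for bottomonium. Equation (24) traces the problem to $c_v$: the three-loop term of $C/c_v$ has a modulus of only about $0.06$. Since $c_v$ also governs $\Upsilon\to e^+e^-$, it cancels in the ratio of the cross section to that width. Relativistic corrections grow as the threshold is approached, so applications require a photon energy well above the binding energy.

In summary, we have extended the short-distance coefficient for $e^+e^-\to\gamma+\eta_c(\eta_b)$ from two to three loops in the threshold region. The result contains the $1/w$ singularity, both powers of $\ln w$ and the constant term, with full color and scale dependence. We have also found the leading singularity at all higher orders. The three-loop coefficient at general $s$ remains open, and Eq. (24) supplies the threshold limit that such a calculation must reproduce.

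---

[1] G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D **51**, 1125 (1995).

[2] M. A. Shifman and M. I. Vysotsky, Nucl. Phys. B **186**, 475 (1981); W.-L. Sang and Y.-Q. Chen, arXiv:0910.4071; D. Li, Z.-G. He and K.-T. Chao, Phys. Rev. D **80**, 114014 (2009).

[3] L.-B. Chen, Y. Liang and C.-F. Qiao, JHEP **01** (2018) 091, arXiv:1710.07865.

[4] H.-M. Yu *et al.*, JHEP **01** (2021) 131, arXiv:2007.14553.

[5] C. Li, W.-L. Sang and H.-F. Zhang, JHEP **05** (2026) 163, arXiv:2512.04758.

[6] Y. Jia and D. Yang, Nucl. Phys. B **814**, 217 (2009); H. S. Chung *et al.*, JHEP **10** (2019) 162.

[7] P. Marquard, J. H. Piclum, D. Seidel and M. Steinhauser, Phys. Rev. D **89**, 034027 (2014).

[8] M. Egner, M. Fael, F. Lange, K. Schönwald and M. Steinhauser, arXiv:2203.11231.

[9] F. Feng, Y. Jia, Z. Mo, J. Pan, W.-L. Sang and J.-Y. Zhang, arXiv:2207.14259.

[10] A. G. Grozin, P. Marquard, J. H. Piclum and M. Steinhauser, arXiv:0707.1388, Sec. 6.

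[11] B. A. Kniehl, A. A. Penin, V. A. Smirnov and M. Steinhauser, Phys. Rev. Lett. **90**, 212001 (2003); **91**, 139903(E) (2003).

[12] F. E. Low, Phys. Rev. **110**, 974 (1958).

[13] A. V. Manohar and P. Ruiz-Femenía, Phys. Rev. D **69**, 053003 (2004); M. B. Voloshin, Mod. Phys. Lett. A **19**, 181 (2004).

[14] H. Grotch, D. A. Owen and K. J. Sebastian, Phys. Rev. D **30**, 1924 (1984).

[15] N. Brambilla, Y. Jia and A. Vairo, arXiv:hep-ph/0512369; see also A. Pineda and J. Segovia, arXiv:1302.3528.

[16] A. Czarnecki and K. Melnikov, Phys. Lett. B **519**, 212 (2001); H. S. Chung, arXiv:2007.01737.

[17] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[18] A. Pineda and J. Soto, Nucl. Phys. B Proc. Suppl. **64**, 428 (1998); N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. B **566**, 275 (2000).

[19] M. Beneke, Y. Kiyo and K. Schuller, arXiv:1312.4791.

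[20] A. V. Manohar, Phys. Rev. D **56**, 230 (1997).

[21] R. A. Krajcik and L. L. Foldy, Phys. Rev. D **10**, 1777 (1974); N. Brambilla, D. Gromes and A. Vairo, Phys. Rev. D **64**, 076010 (2001).

[22] J. M. Escario, A. Maier, C. Peset and A. Pineda, arXiv:2603.08846.

[23] A. Pineda and J. Soto, Phys. Rev. D **58**, 114011 (1998).
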